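\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[prop]{}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Bl}{Bl}

\title[The Hu--Lin--Shao Compactification]
{The Hu--Lin--Shao Compactification by Division of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, that the
Hu--Lin--Shao compactification of the space of maps from $\PP^1$ to
$\PP^n$ is a nonsingular graph closure whose boundary has simple normal
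crossings.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n+1\ge 2$, and put
$V_m=H^0(\sO_{\PP^1}(m))$ and $W_m=V^\vee\otimes V_m$. The Quot scheme of
rank $n$, degree $d$ quotients of $V\otimes\sO_{\PP^1}$ is the projective
space $N_d=\PP(V_d\otimes V)$ of tuples $[f]=[f_0,\dots,f_n]$ of binary
forms of degree $d$. The tuples without a common zero make up the space
$\mathring N_d$ of degree $d$ maps $\PP^1\to\PP(V)$. Equations for its
boundary come from the resultant homomorphisms
\[
\rho_{f,m}:W_m\lra V_{d+m},\qquad
(u_0,\dots,u_n)\longmapsto u_0f_0+\dots+u_nf_n .
\]
For $0\le k\le d-1$ and $m\ge d-1$, let $Z_{d,k}\subset N_d$ be the zero
scheme of $\bigwedge^{m+2+k}\rho_{f,m}$, and let $I_{d,k}$ be its ideal
sheaf. As we will see, $Z_{d,k}$ does not depend on $m$, and its points
are the tuples with a common factor of degree at least $d-k$. Blow up
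$Z_{d,0}$, then the proper transform of $Z_{d,1}$, and so on through
$Z_{d,d-1}$, and call the result $M_d$.

Write $S(E,F)=\PP(\Hom(E,F))$. The subject of this paper is the following
theorem of Hu, Lin and Shao \cite[Theorem 1.1]{HLS}.

\begin{theo}\label{main}
The scheme $M_d$ contains $\mathring N_d$ as a dense open subset, and:
\begin{enumerate}
\item for every $m\ge d-1$, it is isomorphic over $N_d$ to the graph
closure of
\[
N_d\dashrightarrow\prod_{k=0}^{d-1}
S\Big(\bigwedge^{m+2+k}W_m,\bigwedge^{m+2+k}V_{d+m}\Big),\qquad
[f]\mapsto\Big(\Big[\bigwedge^{m+2+k}\rho_{f,m}\Big]\Big)_{k};
\]
\item it is a nonsingular projective variety;
\item its boundary $M_d\setminus\mathring N_d$ is a simple normal
crossing divisor.
\end{enumerate}
\end{theo}

Our proof computes only the first blowup. We show that it is covered by
open sets $\A^1\times\A^n\times Y$, with $Y$ open in $N_{d-1}$, on which
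the map $(t,a,h)\mapsto f$ to $N_d$ is
\begin{equation}\label{euclid}
f_0=xh_0+h_1,\qquad f_j=a_jf_0+th_j\quad(1\le j\le n).
\end{equation}
Here $x$ is an affine coordinate on $\PP^1$. This substitution turns
$I_{d,k}$ into $t^{k+1}I_{d-1,k-1}$. The remaining blowups are therefore
those of degree $d-1$, multiplied by an affine space, and the theorem
follows by induction.

The construction of $M_d$ was proposed by Hu \cite{Hu} and first studied
by Lin \cite{Lin}. The proof in \cite{HLS} embeds the tower of blowups in
the tower leading to a space of complete collineations, and invokes
Vainsencher's theorem \cite{Va} on the transforms of determinantal ideals.
It then identifies each center with a product $\PP(V_{d-k})\times M_k$, by
means of a flattening stratification and of Veronese and Segre embeddings.
Our proof needs none of these steps; the description of the centers comes
out afterwards, in \S\ref{centers}. Shao \cite{Shao} extended the theorem
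to maps into Grassmannians, which we do not treat, and Hu and Shao
\cite{HS} gave the resulting spaces a modular meaning.

The plan of blowing up the smallest rank locus and finding the same
problem one size smaller is classical for generic matrices, where it
amounts to Gaussian elimination (cf.\ \cite{Va}). For Hankel matrices,
whose rank loci were resolved by Bertram \cite{Be}, a reduction of this
kind is due to Brogan \cite{Br} and Doan \cite[\S7]{Do}. Of our two
divisions, the one by $f_0$ appears as a row operation in
\cite[\S4.1]{HLS}, and the cokernel of $\rho_{f,m}$ is used for $m\gg0$ in
\cite[\S4.2]{HLS}. What is new here, as far as we know, is the reduction
of the degree by \eqref{euclid}.

The base field $\kk$ is algebraically closed. Its characteristic, assumed
to be zero in \cite{HLS}, is arbitrary.

\section{Conventions and Standard Facts}

\begin{say}\label{charts}
Choose a basis of $V$ and an affine coordinate $x$ on $\PP^1$, so that
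$V_m=\kk[x]_{\le m}$. The \emph{standard chart} $U_d\subset N_d$ is the
open set where the coefficient of $x^d$ in $f_0$ is nonzero. It is the
affine space of tuples $(f_0,\dots,f_n)$ of polynomials of degree $\le d$
with $f_0$ monic of degree $d$. A nonzero form is nonzero at some point of
$\PP^1$, which we may take as $x=\infty$. So the standard charts cover
$N_d$ as the choices vary.
\end{say}

\begin{say}\label{fitting}
Let $T$ be the cokernel of a matrix $R^q\to R^p$ over a ring $R$. By
Fitting's lemma \cite[\S20.2]{Ei}, the ideal generated by the minors of
size $p-j$ depends only on the $R$-module $T$ and on $j$. It is denoted by
$\Fitt_j(T)$, and it equals $R$ if $T$ can be generated by $j$ elements.
\end{say}

\begin{say}\label{blowups}
The exceptional divisor of a blowup is the scheme-theoretic preimage of
the center, even if the center is already a divisor. The proper transform
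of a closed subscheme $Z$ is the scheme-theoretic closure of the part of
its preimage outside the exceptional divisor. Equivalently, it is the
blowup of $Z$ along its intersection with the center
\cite[Tag 080E]{St}. Besides the universal property, we use three general
facts about blowups of a variety $X$.
\begin{enumerate}
\item[(a)] Blowups, and hence proper transforms, commute with flat base
change \cite[Tag 0805]{St}. We need this for open subsets and for products.
\item[(b)] $\Bl_{IJ}X$ is the blowup of $\Bl_IX$ along the pullback of $J$
\cite[Tag 080A]{St}. In particular, an invertible factor of an ideal does
not affect its blowup.
\item[(c)] If sections $s_0,\dots,s_r$ of a line bundle are not all zero,
the blowup of their zero scheme is the graph closure of
$[s_0,\dots,s_r]:X\dashrightarrow\PP^r$ \cite[Proposition IV-22]{EH}. By
the Segre embedding, the graph closure of a product of such maps is the
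blowup of the product of the ideals.
\end{enumerate}
\end{say}

\section{Resultant Homomorphisms and Determinantal Subschemes}

\begin{say}
Let $R$ be a $\kk$-algebra and $f$ an $R$-point of $U_d$, that is, a tuple
in $R[x]_{\le d}$ with $f_0$ monic of degree $d$. We write $I_{d,k}R$ for
the pullback of $I_{d,k}$ by $f$, and we put $I_{d,-1}=\sO_{N_d}$. Set
\[
B=R[x]/(f_0),\qquad T_f=R[x]/(f_0,\dots,f_n).
\]
The $R$-module $B$ is free with basis $1,x,\dots,x^{d-1}$.
\end{say}

\begin{lemm}\label{coker}
For $m\ge d-1$, the cokernel of $\rho_{f,m}$ is $T_f$. Consequently
\begin{equation}\label{fitt}
I_{d,k}R=\Fitt_{d-1-k}(T_f)\qquad(-1\le k\le d-1).
\end{equation}
\end{lemm}

\begin{proof}
Since $f_0$ is monic, $R[x]_{\le d+m}/f_0R[x]_{\le m}=B$. Since
$m\ge d-1$, the image of $f_jR[x]_{\le m}$ in $B$ is the whole ideal
$f_jB$. So the cokernel is $B/(f_1,\dots,f_n)=T_f$. The target of
$\rho_{f,m}$ has rank $d+m+1$, so its minors of size $m+2+k$ generate
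$\Fitt_{d-1-k}(T_f)$. For $k=-1$ both sides of \eqref{fitt} are $R$,
because $T_f$ is generated by $d$ elements.
\end{proof}

\begin{say}\label{support}
Thus $I_{d,k}$ is independent of $m\ge d-1$. For $R=\kk$, the dimension of
$T_f$ is the degree of $\gcd(f_0,\dots,f_n)$, and \eqref{fitt} says that
$f\in Z_{d,k}$ exactly when this degree is at least $d-k$. In particular,
every $Z_{d,k}$ misses the nonempty open set $\mathring N_d$, and the
support of $Z_{d,d-1}$ is its complement.
\end{say}

\begin{say}\label{remainders}
Let $d\ge1$. Division by $f_0$ gives
\[
f_j=a_jf_0+g_j,\qquad a_j\in R,\quad \deg g_j\le d-1\qquad(1\le j\le n).
\]
The non-leading coefficients of $f_0$, the $a_j$, and the coefficients of
$g=(g_1,\dots,g_n)$ form a system of coordinates on the affine space $U_d$.

For $u_1,\dots,u_n\in R[x]$, let $A(u_1,\dots,u_n)$ be the $d\times nd$
matrix of the $R$-linear map $B^n\to B$, $(b_j)\mapsto\sum b_ju_j$. It
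depends $R$-linearly on $(u_1,\dots,u_n)$, and its cokernel is
$R[x]/(f_0,u_1,\dots,u_n)$.
\end{say}

\begin{coro}\label{minors}
For $0\le k\le d-1$, the ideal $I_{d,k}R$ is generated by the minors of
size $k+1$ of $A(g)$. In particular, $Z_{d,0}\cap U_d$ is the coordinate
subspace $g=0$, as a scheme.
\end{coro}

\begin{proof}
The cokernel of $A(g)$ is $T_f$, so the first claim follows from
\eqref{fitt}. The entries of $A(g)$ are $R$-linear combinations of the
coefficients of $g$, and these coefficients are themselves the entries of
the columns $1\cdot g_j$.
\end{proof}

\section{The Main Results and Their Proofs}

\subsection{The first blowup}

\begin{say}
We keep the notation of \cite{HLS} for the tower. It starts from
$N_d^{-1}=N_d$ and $Z_{d,k}^{-1}=Z_{d,k}$. For $0\le l\le d-1$, the map
$N_d^l\to N_d^{l-1}$ is the blowup with center $Z_{d,l}^{l-1}$. Its
exceptional divisor is $Z_{d,l}^l$, and for $k\ne l$ the proper transform
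of $Z_{d,k}^{l-1}$ is $Z_{d,k}^l$. Thus $M_d=N_d^{d-1}$ and
$M_0=N_0=\PP(V)$.
\end{say}

\begin{prop}\label{key}
Let $d\ge1$. Then $N_d^0$ is covered by open sets
$\Omega\cong\A^1\times\A^n\times Y$, with $Y$ open in $N_{d-1}$, on which
\begin{equation}\label{shift}
I_{d,k}\,\sO_\Omega=t^{k+1}\,I_{d-1,k-1}\,\sO_\Omega\qquad(0\le k\le d-1).
\end{equation}
Here $t$ is the coordinate on $\A^1$, and $I_{d-1,k-1}$ is pulled back
from $Y$.
\end{prop}

\begin{proof}
By Corollary \ref{minors}, the part of $N_d^0$ over a standard chart $U_d$
is the blowup of the subspace $g=0$. It is the variety of quadruples
$(f_0,a,g,\ell)$, where $\ell=[h_1,\dots,h_n]$ is a line in
$V_{d-1}^{\oplus n}$ containing $g$. At any given closed point, some
polynomial $f_0h_i$ is nonzero, so it is nonzero at some element of $\kk$.
After renumbering $f_1,\dots,f_n$ and translating $x$, the point therefore
lies in the open set
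\[
\Omega=\{f_0(0)\,h_1(0)\ne0\}.
\]

On $\Omega$, normalize the generator $(h_1,\dots,h_n)$ of $\ell$ by the
condition
\[
h_1(0)=f_0(0).
\]
Then $g_j=th_j$ for $1\le j\le n$, where $t=g_1(0)/f_0(0)$. Moreover
$h_0=(f_0-h_1)/x$ is a monic polynomial of degree $d-1$. Putting
$h=(h_0,\dots,h_n)$, we get a morphism
\[
(t,a,h):\Omega\lra\A^1\times\A^n\times Y,\qquad
Y=\{h\in U_{d-1}\mid h_1(0)\ne0\}.
\]
It is an isomorphism, with inverse given by \eqref{euclid} and
$\ell=[h_1,\dots,h_n]$.

Let $R$ be the coordinate ring of the affine variety $\Omega$. We have
$A(g)=t\,A(h_1,\dots,h_n)$, and the cokernel of $A(h_1,\dots,h_n)$ is
\[
R[x]/(f_0,h_1,\dots,h_n)=R[x]/(xh_0,h_1,\dots,h_n)=T_h .
\]
The last equality holds because $h_1(0)$ is a unit of $R$, so that $x$ is
invertible modulo $h_1$. Take minors of size $k+1$. By Corollary
\ref{minors}, and then by \eqref{fitt} in degree $d-1$,
\[
I_{d,k}R=t^{k+1}\Fitt_{d-1-k}(T_h)=t^{k+1}I_{d-1,k-1}R.\qedhere
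\]
\end{proof}

\subsection{The remaining blowups}

\begin{say}
For a chart $\Omega$ as above and $0\le l\le d-1$, let
$\Omega^l\subset N_d^l$ be the preimage of $\Omega$, and let
$Y^{l-1}\subset N_{d-1}^{l-1}$ be the preimage of $Y$. The open sets
$\Omega^l$ cover $N_d^l$.
\end{say}

\begin{coro}\label{tower}
We have $\Omega^l\cong\A^1\times\A^n\times Y^{l-1}$ over $\Omega$. On this
open set, $Z_{d,0}^l$ is the divisor $t=0$, and $Z_{d,k}^l$ is the
pullback of $Z_{d-1,k-1}^{l-1}$ for $1\le k\le d-1$.
\end{coro}

\begin{proof}
Let $l=0$. By \eqref{shift} with $k=0$, the exceptional divisor is $t=0$.
For $k\ge1$, \eqref{shift} shows that where $t\ne0$ the preimage of
$Z_{d,k}$ agrees with $\A^1\times\A^n\times(Z_{d-1,k-1}\cap Y)$. Since $t$
is not a zero divisor on this product, the product is the proper transform.

Suppose the claim holds for some $l<d-1$. Then the next center
$Z_{d,l+1}^l$ is the pullback of the next center $Z_{d-1,l}^{l-1}$ of the
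tower over $N_{d-1}$. So \ref{blowups}(a) gives the claims about
$\Omega^{l+1}$ and about $Z_{d,k}^{l+1}$ for $k\ge1$. The proper transform
of $\{0\}\times\A^n\times Y^{l-1}$ is its blowup along the pullback of
$Z_{d-1,l}^{l-1}$, which is $\{0\}\times\A^n\times Y^{l}$.
\end{proof}

\begin{theo}\label{stages}
Let $d\ge0$ and $-1\le l\le d-1$.
\begin{enumerate}
\item $N_d^l$ is the blowup of $N_d$ along the product
$I_{d,0}\cdots I_{d,l}$.
\item $N_d^l$ is nonsingular, and $Z_{d,0}^l,\dots,Z_{d,l}^l$ are
nonsingular divisors crossing normally: at each point, local equations of
those passing through it form part of a regular system of parameters.
\item For $0\le k\le l$, the ideal $I_{d,k}\,\sO_{N_d^l}$ is the ideal of
the divisor $\sum_{j=0}^k(k+1-j)Z_{d,j}^l$.
\end{enumerate}
\end{theo}

\begin{proof}
For $l=-1$ there is nothing to prove. Let $l\ge0$, and assume the theorem
for the pair $(d-1,l-1)$.

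Statements (2) and (3) can be checked on each
$\Omega^l\cong\A^1\times\A^n\times Y^{l-1}$. By Corollary \ref{tower}, the
divisors there are $t=0$ and the pullbacks of
$Z_{d-1,0}^{l-1},\dots,Z_{d-1,l-1}^{l-1}$. So (2) follows from (2) for
$(d-1,l-1)$. Likewise (3) follows from \eqref{shift} and (3) for
$(d-1,l-1)$, the factor $t^{k+1}$ supplying the term $j=0$.

For (1), put $J=I_{d,1}\cdots I_{d,l}\,\sO_{N_d^0}$. By \eqref{shift}, the
restriction of $J$ to $\Omega$ is a power of $t$ times the pullback of
$I_{d-1,0}\cdots I_{d-1,l-1}$. Hence \ref{blowups}(a),(b), statement (1)
for $(d-1,l-1)$, and Corollary \ref{tower} give isomorphisms over $\Omega$
\[
\Bl_J\Omega\cong\A^1\times\A^n\times Y^{l-1}\cong\Omega^l .
\]
They agree on overlaps, by the uniqueness in the universal property of a
blowup. Thus $N_d^l\cong\Bl_JN_d^0$, and (1) follows from
\ref{blowups}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
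Take $l=d-1$ in Theorem \ref{stages}. Then $M_d$ is the blowup of $N_d$
along $I_{d,0}\cdots I_{d,d-1}$, which is the unit ideal on
$\mathring N_d$ by \ref{support}. So $M_d$ is a projective variety
containing $\mathring N_d$ as a dense open subset. For every $m\ge d-1$,
the entries of $\bigwedge^{m+2+k}\rho_{f,m}$ cut out $Z_{d,k}$, so
\ref{blowups}(c) identifies $M_d$ with the graph closure. By Theorem
\ref{stages}(2), it is nonsingular. Finally, $M_d\setminus\mathring N_d$
is the preimage of the support of $Z_{d,d-1}$. By Theorem \ref{stages}(3)
this is $\bigcup_{j=0}^{d-1}Z_{d,j}^{d-1}$, and by Theorem \ref{stages}(2)
it is a simple normal crossing divisor.
\end{proof}

\section{The Centers of the Blowups}\label{centers}

\begin{say}
The proof of Theorem \ref{main} is complete. As a supplement, we show that
the same charts recover the description of the centers in
\cite[\S5.3]{HLS}, on which the Hodge polynomial formulas of
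\cite[\S6]{HLS} rest. For $0\le k\le d-1$, consider the multiplication map
\[
\varphi_{d,k}:\PP(V_{d-k})\times N_k\lra N_d,\qquad
([p],[f'])\longmapsto[pf'].
\]
\end{say}

\begin{prop}
The map $\varphi_{d,k}$ lifts to an isomorphism
$\PP(V_{d-k})\times M_k\to Z_{d,k}^{k-1}$. For $0\le j<k$, the divisor
$Z_{d,j}^{k-1}$ pulls back to $\PP(V_{d-k})\times Z_{k,j}^{k-1}$.
\end{prop}

\begin{proof}
We use induction on $k$. The preimage of a standard chart $U_d$ is
$P\times U_k$, where $P$ is the space of monic polynomials of degree
$d-k$. For $k=0$, it maps isomorphically onto the subspace $g=0$, which is
$Z_{d,0}\cap U_d$.

Let $k\ge1$, and use primes for the objects attached to $N_k$. If $f=pf'$,
then $a=a'$ and $g=pg'$. As $p$ is monic, the coefficients of $g$ and
those of $g'$ generate the same ideal. Hence $\varphi_{d,k}$ lifts to a
morphism $\PP(V_{d-k})\times N_k^0\to N_d^0$, given by $\ell=p\ell'$. The
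preimage of a chart $\Omega$ is $P^*\times\Omega'$, where
$P^*=\{p\in P\mid p(0)\ne0\}$. Multiplying \eqref{euclid} by $p$, we see
that the lift is there
\[
(p,t,a,h')\longmapsto(t,a,ph').
\]
Since $P^*\times Y'=\varphi_{d-1,k-1}^{-1}(Y)$, this is the product of the
identity of $\A^1\times\A^n$ with the restriction of $\varphi_{d-1,k-1}$
over $Y$. The induction hypothesis and Corollary \ref{tower}, applied in
degrees $d$ and $k$, now give both assertions over $\Omega$.

The local lifts agree on the dense open set
$\PP(V_{d-k})\times\mathring N_k$, because its image lies in
$N_d\setminus Z_{d,k-1}$, over which $N_d^{k-1}\to N_d$ is an isomorphism.
They therefore glue.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta
divisors, and the geometry of curves in projective space},
J. Differential Geom. \textbf{35} (1992), 429--469.

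\bibitem{Br} D. Brogan, \emph{Invariants of the singularities of secant
varieties of curves}, arXiv:2408.16736.

\bibitem{Do} A.-K. Doan, \emph{Local topological zeta functions of generic
symmetric and catalecticant determinantal varieties}, arXiv:2610.23689.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{The Geometry of Schemes},
Graduate Texts in Mathematics 197, Springer, 2000.

\bibitem{Hu} Y. Hu, \emph{A compactification of open varieties},
Trans. Amer. Math. Soc. \textbf{355} (2003), 4737--4753.

\bibitem{HLS} Y. Hu, J. Lin and Y. Shao, \emph{A compactification of the
space of algebraic maps from $\PP^1$ to $\PP^n$}, Comm. Anal. Geom.
\textbf{19} (2011), 1--30; arXiv:math/0701255.

\bibitem{HS} Y. Hu and Y. Shao, \emph{The space of complete quotients},
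Pure Appl. Math. Q. \textbf{10} (2014), 155--192.

\bibitem{Lin} J. Lin, \emph{A compactification of the space of holomorphic
maps from $\PP^1$ into $\PP^r$}, arXiv:math/0505482.

\bibitem{Shao} Y. Shao, \emph{A compactification of the space of
parametrized rational curves in Grassmannians}, Asian J. Math. \textbf{20}
(2016), 919--956.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\bibitem{Va} I. Vainsencher, \emph{Complete collineations and blowing up
determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\end{thebibliography}

\end{document}
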